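\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\load}{load}

\begin{document}

\title[Excited deterministic walks in every dimension]{Large deviations for deterministic walks in excited random environments in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Each site of $\Z^d$ holds an independent random stack of $M$ cookies, and each cookie prescribes a jump. A walker obeys the cookies at a site one after another, and obeys the last one on all later visits. Matic and Sivakoff proved that $\mathbb P(X_n\ge\lambda n)$ has an exponential rate when $d=1$ and $M\ge3$. We prove the full large deviation principle for $X_n/n$, with a convex rate function, for every $d$, every $M$, and every finitely supported distribution of the cookies. This includes the case $M=2$ that they left open. The proof replaces the path by an integer flow and modifies the flow. We also show that the window of order $\sqrt n$ in their modification lemma cannot be shortened.
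\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d,M\ge1$ and a finite nonempty set of steps $S\subset\Z^d$. An \emph{environment} $\omega$ places at each site $z\in\Z^d$ a stack of \emph{cookies}
$$(\omega(0,z),\dots,\omega(M-1,z))\in S^M .$$
The last cookie is never used up, so we put $\omega(j,z)=\omega(M-1,z)$ for $j\ge M$. Under $\mathbb P$ the stacks at different sites are independent and have a common law $\nu$. We assume that
\begin{equation}\label{positive}
\nu_*:=\min_{\sigma\in S^M}\nu(\sigma)>0 .
\end{equation}
The basic case is that of i.i.d.\ cookies: $\nu=\mu^{\otimes M}$, where $\mu$ is an arbitrary finitely supported law on $\Z^d$ and $S$ is its support. The \emph{deterministic walk in the excited random environment} $\omega$ is given by
$$X_0=0,\qquad X_{t+1}=X_t+\omega\big(\#\{j<t:X_j=X_t\},\,X_t\big).$$
A walk started at another site is defined by the same recursion.

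Our main result is the large deviation principle for this walk.

\begin{theorem}\label{main}
For all $d\ge1$, $M\ge1$, $S$ and $\nu$ as above there is a convex, lower semicontinuous function $I:\R^d\to[0,\infty]$ such that, for every Borel set $A\subset\R^d$,
\begin{equation}\label{ldp}
\begin{aligned}
-\inf_{A^\circ}I&\le\liminf_{n\to\infty}\frac1n\log\prob{X_n/n\in A}\\
&\le\limsup_{n\to\infty}\frac1n\log\prob{X_n/n\in A}\le-\inf_{\overline A}I .
\end{aligned}
\end{equation}
Moreover, for all $\ell\in\R^d$ and $\lambda\in\R$ the limit
\begin{equation}\label{halfspace}
\phi(\ell,\lambda)=\lim_{n\to\infty}\frac1n\log\prob{\ell\cdot X_n\ge\lambda n}
\end{equation}
exists in $[-\infty,0]$.
\end{theorem}

\begin{remark}
For $d=1$, $S=\{-L,\dots,L\}$, $M\ge3$, $\ell=1$ and $\lambda\in[0,L]$, the existence of \eqref{halfspace} is the main theorem of Matic and Sivakoff \cite{MS}. They expected it to hold for $M=2$, and proved this for $L\le2$ \cite[Remark 3]{MS}. Theorem~\ref{main} confirms it for all $L$.
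\end{remark}

\begin{remark}
The function $I$ is finite and continuous on the convex hull $\conv S$, and infinite elsewhere. If $0\in\conv S$, then $I$ vanishes only at $0$. See Section~\ref{rate}.
\end{remark}

\begin{remark}
For i.i.d.\ cookies, \eqref{positive} holds automatically. For dependent cookies it cannot be dropped, as Example~\ref{nonconvex} shows. We do not know whether \eqref{ldp} holds for every law $\nu$ if $I$ is allowed to be nonconvex.
\end{remark}

The model was introduced in \cite{MS}. It is a deterministic counterpart of the excited random walk of Benjamini and Wilson \cite{BW}, which is surveyed in \cite{KZ}. Peterson \cite{Pe} obtained large deviations for nearest-neighbor excited random walks on $\Z$. Large deviations for random walks in random environments, and for some other non-Markov walks, were proved in all dimensions by Varadhan \cite{Va} and Rassoul-Agha \cite{RA}. These works use ellipticity, which allows one to insert steps into a path at a controlled cost. Here an inserted step can make a path impossible, because a site with one cookie left offers only one way out.

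The case $M=1$ was studied by Matic \cite{Ma}. He proved that \eqref{halfspace} exists for $\lambda\ge0$ in every dimension, and so does the limiting logarithmic moment generating function. He allowed finite-range dependence, and assumed that $0$ is an interior point of $\conv S$. His argument uses the fact that a walk with $M=1$ is periodic after its first self-intersection. He asked whether the rate depends continuously on the direction $\ell$, and Theorem~\ref{properties} below shows that it does for i.i.d.\ environments. For $M\ge3$, the proof in \cite{MS} changes the cookies on an interval of length $O(\sqrt n)$ so that the walk never steps to the left of its starting point. Such walks can be concatenated. We know of no earlier proof of \eqref{halfspace} for $d\ge2$ and $M\ge2$.

Our proof also concatenates walks, but it disregards the order of their steps. To show that the walk reaches $y$ by time $n$, it is enough to exhibit an integer flow from $0$ to $y$, of total mass at most $n$, that agrees with the stacks. This is the least action principle, which goes back to Diaconis and Fulton \cite{DF}; see also \cite{FLP,BL}. The limited supply of cookies then becomes a capacity constraint. The key ingredient is Lemma~\ref{hole}: if $d\ge2$, a flow with no net flux out of a box can be rerouted so as to vanish in that box, without violating the capacities. We prove it by cutting the flow along many layers and averaging the results, as in De Giorgi's slicing argument in the calculus of variations \cite{DG}. The weights grow geometrically from layer to layer, and the average is then rounded to an integer flow. The lemma lets us join two walks and also lets one walk cross another. For $d=1$ a minimum cut argument takes its place.

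We end the introduction with the example announced above.

\begin{example}\label{nonconvex}
Let $d=1$ and $M=2$, and let the stack be $(1,-1)$ or $(-1,-1)$ with equal probabilities. Let $G$ be the first nonnegative site whose first cookie is $-1$. The walk goes straight to $G$ and then straight to $-1$, where it arrives at time $2G+1$. From then on it needs one or three steps, with equal probabilities, to reach each new site on the left. Hence $X_n/n\to-1/2$ almost surely. Also $\prob{X_n=n}=2^{-n}$, and $|X_n|\le\eps n$ forces $G\ge(1-3\eps)n/2-2$. A function $I$ as in \eqref{ldp} would therefore satisfy
$$I(-1/2)=0,\qquad I(1)\le\log2,\qquad I(0)\ge\tfrac12\log2 .$$
It cannot be convex, since convexity would give $I(0)\le\frac13\log 2$.
\end{example}

Throughout, $|x|$ is the maximum norm, $B(x,r)=\{z\in\Z^d:|z-x|\le r\}$, and $L\ge1$ is an integer with $S\subset B(0,L)$. A \emph{path} has steps in $S$ unless we say otherwise. We write
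$$T_y=\inf\{t\ge0:X_t=y\},\qquad q(n,y)=\prob{T_y\le n}.$$

\section{A property of excited environments}

In this section $d=1$ and $S=\{-L,\dots,L\}$. The modification lemma \cite[Lemma 4]{MS} removes all visits to negative sites, while keeping both the cookies and the sequence of visits to the right of $2L\sqrt n$. It was asked there whether a bounded window is enough when $L\ge3$. The next theorem shows that the order $\sqrt n$ is optimal. It is not used in the rest of the paper.

\begin{theorem}\label{sharp}
Let $L\ge3$, $M\ge2$ and $0<\lambda<L$. There is $c>0$ such that for every large $n$ there is an environment $\omega$ in which the walk reaches $[\lambda n,\infty)$ by time $n$, and which has the following property. Let $0\le m\le c\sqrt n$, and let $\omega'$ agree with $\omega$ on $(m,\infty)$. If the walks in $\omega$ and $\omega'$, stopped on reaching $[\lambda n,\infty)$, make the same sequence of visits to $(m,\lambda n)$, then the stopped walk in $\omega'$ visits a negative site.
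\end{theorem}

\begin{proof}
Let $k=\lfloor c_1\sqrt n\rfloor$, where $c_1>0$ and $17c_1^2<1-\lambda/L$. Write $(s;s')$ for the stack whose first cookie is $s$ and whose other cookies are $s'$. Define $\omega$ as follows, with $j\in\{1,2\}$:
$$
\begin{array}{l|l}
\text{site}&\text{stack}\\ \hline
3i,\quad i<0&(1;-3)\text{ for odd }i,\quad(2;-3)\text{ for even }i\\
3i,\quad 0\le i<2k&(-3;-3)\\
3i+j,\quad i<k&(3;3)\\
3i+j,\quad k\le i<2k&(-j;3)\\
z\ge6k&(L;L)
\end{array}
$$
The walk moves in rounds. In round $t$ it descends along $3\Z$ to $-3t$. It then ascends along $3\Z+1$ if $t$ is odd, and along $3\Z+2$ if $t$ is even. If $t\le2k$, it is sent back to $3\Z$ at a site of $[3k,6k)$. In round $2k+1$ it passes $6k$ and leaves at speed $L$. It reaches $[\lambda n,\infty)$ within $(2k+1)(8k+3)+\lambda n/L+1\le n$ steps.

Take $0<c<c_1/(M-1)$, so that $m<3k-3$ for large $n$. Let $a$ be the largest multiple of $3$ with $a\le m$. In rounds $2,\dots,2k+1$ the walk makes $2k$ excursions into $(-\infty,m]$. All of them start at $a$, and they exit alternately at two different sites. The assumptions imply that the same is true of the walk in $\omega'$.

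Suppose that these excursions stay in $[0,m]$. Those that use only last cookies all follow the same route, so they have the same exit site. Hence at least $k$ excursions use one of the $(M-1)(m+1)$ other cookies in $[0,m]$. Each of these cookies is used at most once. Thus $k\le(M-1)(m+1)$, which is false for large $n$.
\end{proof}

\section{Loops and hitting times}\label{loops}

If $0\notin\conv S$, then some linear functional is positive on $S$, and the walk never returns to a site. Its increments are then i.i.d., and \eqref{ldp} is Cram\'er's theorem. From here to the end of Section~\ref{remaining} we assume that $0\in\conv S$.

The point $0$ is then a convex combination of elements of $S$ with rational weights, so there is a closed path. Let $0=c_0,c_1,\dots,c_p=0$ be a shortest closed path with $p\ge1$, and let $\mathcal C=\{c_0,\dots,c_{p-1}\}$. These $p$ points are distinct. Call $x+\mathcal C$ a \emph{trap} if, for each $i<p$, all cookies at $x+c_i$ equal $c_{i+1}-c_i$. This has probability at least $\nu_*^p$, and a walk that enters a trap stays in it. The following use of traps is as in \cite{Ma,MS}.

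\begin{lemma}\label{trap}
For all $n$ and $y$,
\begin{equation}\label{stop}
\prob{|X_n-y|\le pL}\ge\nu_*^p\,q(n,y).
\end{equation}
There are $c,C>0$ such that $\prob{\sup_t|X_t|>r}\le Ce^{-cr}$ for all $r\ge0$.
\end{lemma}

\begin{proof}
The event that the walk hits $y+\mathcal C$ by time $n$ contains $\{T_y\le n\}$, and it does not depend on the stacks in $y+\mathcal C$. Intersecting it with the event that $y+\mathcal C$ is a trap gives \eqref{stop}.

Suppose that the walk first leaves $B(0,r)$ at $x$, say with $x_1>r$. Take a translate of $\mathcal C$ that contains $x$ as a point with minimal first coordinate. It is disjoint from $B(0,r)$. So, given the past, it is a trap with probability at least $\nu_*^p$, and in that case the walk never leaves $B(0,r+(p+1)L)$. Iteration gives the second claim.
\end{proof}

Put $H_n(v,\eps)=\max\{q(n,y):y\in B(nv,\eps n)\}$, and define
\begin{align*}
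I^-(v)&=-\lim_{\eps\downarrow0}\limsup_{n\to\infty}\frac1n\log H_n(v,\eps),\\
I^+(v)&=-\lim_{\eps\downarrow0}\liminf_{n\to\infty}\frac1n\log H_n(v,\eps).
\end{align*}
Clearly $0\le I^-\le I^+$. By \eqref{stop} and a union bound, for large $n$,
$$\nu_*^p\,H_n(v,\eps/2)\le\prob{|X_n-nv|\le\eps n}\le(2\eps n+1)^dH_n(v,\eps).$$
So $I^\pm$ do not change if $H_n(v,\eps)$ is replaced by $\prob{|X_n-nv|\le\eps n}$. The variables $X_n/n$ lie in a fixed compact set. By the standard local criterion \cite[Theorem 4.1.11]{DZ}, the equality $I^+=I^-$ therefore implies \eqref{ldp}, with the lower semicontinuous function $I=I^+$. It remains to prove this equality and the convexity of $I$.

\section{Large deviations}\label{large}

The case $S=\{0\}$ is trivial. Otherwise the group generated by $S$ is the image of some $\Z^{d'}$, $d'\ge1$, under an injective linear map. Such a map preserves \eqref{ldp} and convexity. In this section and the next we may therefore assume that \emph{$S$ generates the group $\Z^d$}.

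Suppose that $0$ is an interior point of $\conv S$. For each $s\in S$, some positive integer multiple of $-s$ is then a sum of elements of $S$, and hence so is $-s$. Thus any two sites are joined by a path. In this case we fix an integer $b\ge L$ such that every site $z$ is joined to each of its $2d$ nearest neighbors by a path in $B(z,b)$ of length at most $b$. We put $w=4b+1$.

\subsection{Definitions}

A \emph{flow} is a finitely supported function $f:\Z^d\times S\to[0,\infty)$. We regard $f(z,s)$ as the amount sent from $z$ to $z+s$, and write
$$f(z)=\sum_sf(z,s),\qquad f(A)=\sum_{z\in A}f(z),\qquad\|f\|=f(\Z^d),$$
$$\dv f(z)=f(z)-\sum_sf(z-s,s).$$
We call $f(A)$ the \emph{mass} of $f$ in $A$. The flow $f1_A$ equals $f(z,s)$ for $z\in A$, and is zero for $z\notin A$. The \emph{flow of a path} from $x$ to $y$ counts how often the path takes each step from each site. Its divergence is $\delta_x-\delta_y$.

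\begin{definition}
Let $f$ be an integer flow. An environment $\omega$ \emph{carries $f$ at $z$} if
$$f(z,s)=\#\{0\le j<f(z):\omega(j,z)=s\}\qquad\text{for all }s\in S .$$
For $M\ge2$, the flow $f$ is \emph{admissible at $z$} if $f(z)-f(z,s)\le M-1$ for some $s\in S$. For $M=1$, it is admissible at $z$ if $f(z)\le1$. When no site is named, we mean that the property holds at every site.
\end{definition}

\begin{lemma}\label{action}
\begin{enumerate}
\item[(a)] If $T_y<\infty$ in $\omega$, then the flow of $(X_0,\dots,X_{T_y})$ is admissible and is carried by $\omega$.
\item[(b)] If $f$ is admissible at $z$, then $\omega$ carries $f$ at $z$ with probability at least $\nu_*$.
\item[(c)] If $\omega$ carries $f$ and $\dv f=\delta_x-\delta_y$, then the walk started at $x$ reaches $y$ within $\|f\|$ steps. Before that it visits only sites $z$ with $f(z)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
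(a) The flow is carried by $\omega$ by the definition of the walk. If $M\ge2$, at most $M-1$ departures from a site differ from its last cookie. If $M=1$, a walk that revisits a site never finds a new one, so the path is self-avoiding.

(b) One stack in $S^M$ suffices. For $M\ge2$, list the at most $M-1$ steps different from $s$, and complete the stack with copies of $s$. The case $M=1$ is clear.

(c) This is the least action principle, and we recall its proof. Let $f_t$ be the flow of the first $t$ steps. Suppose that $f_t\le f$ and $z=X_t\ne y$. Then $\dv f_t(z)=\dv f(z)-1$, and the inflow of $f_t$ at $z$ is at most that of $f$. Hence $f_t(z)\le f(z)-1$. Since $\omega$ carries $f$, it follows that $f_{t+1}\le f$. As $\|f_t\|=t$, the walk must reach $y$ by time $\|f\|$.
\end{proof}

We next turn admissibility into a capacity constraint. Let $\kappa=\max\{M-1,1\}$. Given an integer flow $f$, choose sets of \emph{free steps} $F_z\subset S$ as follows. If $f$ is admissible at $z$, let $F_z=\{s\}$ with $s$ as in the definition when $M\ge2$, and let $F_z=\emptyset$ when $M=1$. If $f$ is not admissible at $z$, let $F_z=S$. For any flow $g$ put
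$$\load_g(z)=\sum_{s\notin F_z}g(z,s).$$
Then $\load_f\le\kappa$ everywhere. An integer flow $g$ with $\load_g\le\kappa$ is admissible wherever $f$ is.

The \emph{network of $f$} has two vertices, $z$ and $z'$, for each site $z$. Its arcs are
$$z\to z+s\quad(s\in F_z),\qquad z\to z',\qquad z'\to z+s\quad(s\notin F_z).$$
A flow $g$ is the same thing as a finitely supported nonnegative function on these arcs with zero divergence at the primed vertices. Its value on the arc $z\to z'$ is $\load_g(z)$.

We use two classical facts about a finite directed graph; see \cite{HK,Ga} or \cite{Sc}.
\begin{enumerate}
\item[(N1)] \emph{Integrality.} Let $g$ be a nonnegative function on the arcs with integer divergence. Then $g$ is the mean of a random function $G$ on the arcs, with the same divergence, such that $G(e)\in\{\lfloor g(e)\rfloor,\lceil g(e)\rceil\}$ for every arc $e$.
\item[(N2)] \emph{Gale's theorem.} Let the arcs have capacities in $\{0,1,\dots,\infty\}$, and let $\beta$ be an integer function on the vertices with sum zero. Suppose that for every vertex set $U$, the sum $\beta(U)$ is at most the total capacity of the arcs leaving $U$. Then some nonnegative integer function on the arcs has divergence $\beta$ and respects the capacities.
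\end{enumerate}

\subsection{Concatenation results}

The next theorem says that the hitting probabilities are almost supermultiplicative.

\begin{theorem}\label{concat}
For every $\delta\in(0,1)$ there is $m_0$ such that the following holds for all integers $m\ge m_0$ and $k\ge1$. Let $u\in\R^d$ satisfy $\sum_j|u_j|=1$, and let $y_1,\dots,y_k\in\Z^d$ satisfy $u\cdot y_i\ge\delta m$. Then there is $y\in\Z^d$ with
$$\Big|y-\sum_{i=1}^ky_i\Big|\le\delta mk\qquad\text{and}\qquad q\big((1+\delta)mk,\,y\big)\ge e^{-\delta mk}\prod_{i=1}^kq(m,y_i).$$
\end{theorem}

In this section we treat the main case, in which $d\ge2$ and $0$ is an interior point of $\conv S$. The other cases are treated in Section~\ref{remaining}.

\begin{proof}[Proof of Theorem~\ref{concat} in the main case]
We rely on the following lemma, which is proved afterwards.

\begin{lemma}\label{hole}
There are $C_0$ and $R_0$, depending only on $S$ and $L$, with the following property. Let $R\ge R_0$ be an integer, $x\in\Z^d$, and $\Sigma=B(x,2R)\setminus B(x,R)$. Let $f$ be an integer flow such that
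$$\dv f=0\text{ on }\Sigma,\qquad\sum_{z\in B(x,R)}\dv f(z)=0,\qquad f(\Sigma)\le R^{3/2}.$$
Then there is an integer flow $g$ such that
\begin{enumerate}
\item[(i)] $g=f$ outside $B(x,2R)$, and $g=0$ on $B(x,R)$;
\item[(ii)] $\dv g=\dv f$ outside $B(x,2R)$, and $\dv g=0$ on $B(x,2R)$;
\item[(iii)] $g(B(x,2R))\le C_0f(\Sigma)$;
\item[(iv)] $g$ is admissible wherever $f$ is admissible.
\end{enumerate}
\end{lemma}

We refer to the passage from $f$ to $g$ as \emph{clearing} $B(x,R)$, and to $B(x,2R)$ as its \emph{outer box}.

Choose $\eps>0$ with $\eps(1+\log(1/\nu_*))\le\delta/2$, and set
$$\Gamma=\lfloor12L/\delta\rfloor+1,\quad N=\lceil2C_0\Gamma/\eps\rceil,\quad\eta=2^{-N-3}\delta,\quad Q=\lceil8\Gamma\eta^{-2}\rceil .$$
These constants do not depend on $m$. We also set
$$J=\lfloor\eta m\rfloor,\qquad r=\lceil m^{7/8}\rceil,\qquad N'=\lfloor\tfrac1{10}\log_2m\rfloor .$$
Below, $m$ is large in terms of the constants, uniformly in $k$, $u$ and the $y_i$.

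Let $\mathcal P_i$ be the set of possible values of $(X_0,\dots,X_{T_{y_i}})$ on the event $\{T_{y_i}\le m\}$. Let $P(\gamma)$ be the probability that the walk begins with the path $\gamma$. Then $\sum_{\gamma\in\mathcal P_i}P(\gamma)=q(m,y_i)$, and we may assume that these sums are positive. In Steps 1--3 we fix $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_k)\in\mathcal P_1\times\dots\times\mathcal P_k$ and build an admissible flow from it.

\smallskip
\emph{Step 1: placing the paths.}
We translate $\gamma_i$ so that it starts at $z_i$, where
$$z_1=0,\qquad z_i=z_{i-1}+y_{i-1}+\xi_i,\qquad\xi_i\in B(0,J).$$
Let $A_i\subset B(z_i,Lm)$ be the set of sites of $z_i+\gamma_i$, and let $A_{<i}=\bigcup_{j<i}A_j$. For any choice of the $\xi_i$ we have $u\cdot(z_i-z_{i-1})\ge\delta m/2$. It follows that
\begin{equation}\label{local}
\text{a box of radius }2Lm\text{ meets at most }\Gamma\text{ of the sets }A_i .
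\end{equation}
We choose $\xi_2,\dots,\xi_k$ in turn so that, for $i\ge2$,
\begin{equation}\label{generic}
\#(A_i\cap A_{<i})\le Q,\qquad A_i\cap B(0,r)=\emptyset,\qquad A_{<i}\cap B(z_i+y_i,r)=\emptyset .
\end{equation}
To see that this is possible, take $\xi_i$ uniform in $B(0,J)$. Both $A_i$ and $B(z_i+y_i,r)$ lie in $B(z_{i-1}+y_{i-1},2Lm)$, so at most $\Gamma$ earlier paths matter. Since $d\ge2$, the mean of $\#(A_i\cap A_{<i})$ is at most
$$\Gamma(m+1)^2(2J+1)^{-d}\le4\Gamma\eta^{-2}.$$
So the first condition fails with probability at most $1/2$. The $r$-neighborhood of a path of length at most $m$ is covered by $m/r+1$ or fewer boxes of radius $(L+1)r$, and hence has $O(mr^{d-1})$ sites. So the other two conditions fail with probability $O(mr^{d-1}J^{-d})=O(m^{-1/8})$.

Put $y=z_k+y_k$, so that $|y-\sum_iy_i|\le kJ\le\delta mk$. Let $D$ be the set of sites that belong to at least two of the $A_i$. By \eqref{local} and \eqref{generic}, $\#D\le Qk$, and a box of radius $2Lm$ contains at most $\Gamma Q$ points of $D$. Every point of $D$ is at distance more than $r$ from both $0$ and $y$.

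Let $f_0$ be the sum of the flows of the paths $z_i+\gamma_i$. It is admissible outside $D$, by Lemma~\ref{action}(a). Its mass in a box of radius $2Lm$ is at most $\Gamma m$, and
$$\dv f_0=\delta_0-\delta_y+\sum_{i=2}^k\big(\delta_{z_i}-\delta_{z_i-\xi_i}\big).$$

\smallskip
\emph{Step 2: joining consecutive paths.}
Since $2^NJ\le\delta m/8$, the boxes $B(z_i,2^NJ)$, $2\le i\le k$, are at distance at least $\delta m/4$ from each other, and they contain neither $0$ nor $y$. For each $i$, the $N$ shells
$$B(z_i,2R)\setminus B(z_i,R),\qquad R=2^jJ,\quad0\le j<N,$$
are disjoint. One of them has mass at most $\Gamma m/N\le R^{3/2}$. For this $R$ the box $B(z_i,R)$ contains $z_i$ and $z_i-\xi_i$, so Lemma~\ref{hole} applies, and we clear $B(z_i,R)$. The new mass in its outer box is at most $C_0\Gamma m/N\le\eps m/2$. After doing this for all $i$, we have a flow that is admissible outside $D$ and has divergence $\delta_0-\delta_y$.

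\smallskip
\emph{Step 3: removing the intersections.}
We go through the points $x\in D$ one at a time. For each of them we clear a box $B(x,R)$ with
$$R=2^j\lceil m^{3/4}\rceil,\qquad0\le j<N',$$
so that the new mass in its outer box is at most $2C_0\Gamma m/N'$. All these radii satisfy $2R\le r$. Hence the divergence vanishes on the outer box, and it is not changed by the clearing.

We show by induction that a suitable $R$ exists. When $x$ is reached, the box $B(x,r)$ meets at most one outer box from Step 2, and at most $\Gamma Q$ earlier outer boxes from Step 3. At each site, the current flow equals either $f_0$ or the flow produced by the last clearing whose outer box contains that site. The current mass in $B(x,r)$ is therefore at most
$$\Gamma m+\frac{\eps m}2+\Gamma Q\cdot\frac{2C_0\Gamma m}{N'}\le2\Gamma m,$$
because $N'\to\infty$ as $m\to\infty$. One of the $N'$ shells then has mass at most $2\Gamma m/N'\le m^{9/8}\le R^{3/2}$, and Lemma~\ref{hole} applies to it.

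After this clearing the flow vanishes at $x$, so it is admissible at $x$. By (iv) it remains so. Let $g_{\boldsymbol\gamma}$ be the final flow, and let $W\supset D$ be the union of all outer boxes from Steps 2 and 3. Then $g_{\boldsymbol\gamma}$ is admissible, has divergence $\delta_0-\delta_y$, and equals $f_0$ outside $W$. Moreover,
\begin{equation}\label{mass}
g_{\boldsymbol\gamma}(W)\le k\,\frac{\eps m}2+Qk\,\frac{2C_0\Gamma m}{N'}\le\eps mk,\qquad\|g_{\boldsymbol\gamma}\|\le(1+\eps)mk .
\end{equation}

\smallskip
\emph{Step 4: the probability estimate.}
Fix one outcome of Steps 1--3 for each $\boldsymbol\gamma$. The data $(z_1,\dots,z_k,W)$ take at most
$$\Big[(2J+1)^d\,N\,\big(1+N'(2Lm+1)^d\big)^Q\Big]^k\le m^{C_1k}$$
values, where $C_1$ does not depend on $m$ or $k$. Hence there is a set $\mathcal G$ of tuples $\boldsymbol\gamma$, all with the same data and so with the same $y$, such that
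\begin{equation}\label{pigeon}
\sum_{\boldsymbol\gamma\in\mathcal G}\prod_iP(\gamma_i)\ge m^{-C_1k}\prod_iq(m,y_i).
\end{equation}

Let $\omega,\omega^1,\dots,\omega^k$ be independent environments. Let $\tilde\omega^i$ equal $\omega^i$ on $W$ and $\omega$ outside $W$. For $\boldsymbol\gamma\in\mathcal G$, let $E_{\boldsymbol\gamma}$ be the event that, for every $i$, the walk started at $z_i$ in $\tilde\omega^i$ begins with $z_i+\gamma_i$. The sets $A_i\setminus W$ are disjoint, so these $k$ requirements involve different stacks, and $\prob{E_{\boldsymbol\gamma}}=\prod_iP(\gamma_i)$. The events $E_{\boldsymbol\gamma}$ are disjoint, because $\gamma_i$ ends at its first visit to $y_i$. They are also independent of the stacks of $\omega$ in $W$.

On $E_{\boldsymbol\gamma}$ the environment $\omega$ carries $g_{\boldsymbol\gamma}$ at every site outside $W$. By \eqref{mass}, the flow $g_{\boldsymbol\gamma}$ is nonzero on at most $\eps mk$ sites of $W$. By Lemma~\ref{action}(b), given $E_{\boldsymbol\gamma}$, the environment $\omega$ carries $g_{\boldsymbol\gamma}$ everywhere with probability at least $\nu_*^{\eps mk}$. In that case the walk in $\omega$ has $T_y\le(1+\eps)mk$, by Lemma~\ref{action}(c). Summing over $\mathcal G$ and using \eqref{pigeon}, we obtain
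$$q\big((1+\delta)mk,y\big)\ge\nu_*^{\eps mk}\,m^{-C_1k}\prod_iq(m,y_i)\ge e^{-\delta mk}\prod_iq(m,y_i).\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hole}]
Take $x=0$, and write $V=f(\Sigma)$. Loads are computed with the free steps of $f$.

A \emph{layer} is a set of the form $\{z:\rho-2b\le|z|\le\rho+2b\}$ with $\rho$ an integer. The shell $\Sigma$ contains $\lfloor R/w\rfloor\ge R/(2w)$ disjoint layers, and at least half of them have mass at most $4wV/R$. Let $\Lambda_1,\dots,\Lambda_h$ be these layers, with middle radii $\rho_1>\dots>\rho_h$. Then
$$h\ge\frac R{4w},\qquad f(\Lambda_j)\le\frac{4wV}R\le K:=4w\sqrt R .$$

\smallskip
\emph{Cutting at one layer.}
The divergence of $f$ sums to zero over $B(0,\rho_j)$. So the amount that $f$ sends out of this box equals the amount that it sends in. Call this integer $K_j$; it is at most $f(\Lambda_j)$. Delete the flow from all sites of $B(0,\rho_j)$. This leaves $K_j$ units that arrive in the box and are not sent on, and $K_j$ units that are missing at sites just outside it. All the sites concerned satisfy $\big||z|-\rho_j\big|\le L$.

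Any two such sites are joined by a nearest-neighbor path, with the same bound on its sites, of length at most $2dL+4d\rho_j\le12dR$. Indeed, each of them is within $dL$ unit steps of the surface $\{|z|=\rho_j\}$. Since $d\ge2$, every point of this surface is joined to the corner $(\rho_j,\dots,\rho_j)$ by at most $2d\rho_j$ unit steps within the surface. Replace each unit step by a path with steps in $S$, and erase loops. The result is a self-avoiding path in $\Lambda_j$ of length at most $12bdR$.

Match the arriving units with the missing units in any way, and join each arriving unit to its partner by such a path. Let $\pi_j$ be the sum of the flows of these $K_j$ paths. It vanishes outside $\Lambda_j$, and
\begin{equation}\label{pi}
\pi_j(z)\le K\quad\text{for all }z,\qquad\|\pi_j\|\le48bdwV .
\end{equation}
The flow $g_j=f1_{\{|z|>\rho_j\}}+\pi_j$ satisfies (i) and (ii), and its mass in $B(0,2R)$ is at most $(1+48bdw)V$. Its load may exceed $\kappa$, but only in $\Lambda_j$.

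\smallskip
\emph{Averaging.}
Define weights by
$$\alpha_1=(1+1/K)^{1-h},\qquad\alpha_j=\frac{\alpha_1+\dots+\alpha_{j-1}}K\quad(2\le j\le h).$$
Then $\alpha_1+\dots+\alpha_j=(1+1/K)^{j-h}$, so the weights sum to $1$. Let $\bar g=\sum_j\alpha_jg_j$. This flow satisfies (i), (ii) and the same mass bound as the $g_j$.

Outside the layers we have $\bar g\le f$, so the load of $\bar g$ is at most $\kappa$ there. If $z\in\Lambda_j$, then $g_i(z)=0$ for all $i<j$. Therefore
$$\load_{\bar g}(z)\le\kappa\Big(1-\sum_{i<j}\alpha_i\Big)+\alpha_j\pi_j(z).$$
For $j\ge2$ the right-hand side is at most $\kappa$, because $\alpha_j\pi_j(z)\le\alpha_jK=\sum_{i<j}\alpha_i$ and $\kappa\ge1$. Only the first layer can be overloaded, and \eqref{pi} gives
\begin{equation}\label{excess}
\sum_z\big(\load_{\bar g}(z)-\kappa\big)_+\le\alpha_1\|\pi_1\|\le48bdwR^{3/2}e^{-(h-1)/(2K)}<\frac12 .
\end{equation}
The last inequality holds for $R\ge R_0$, since $h/K\ge\sqrt R/(16w^2)$.

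\smallskip
\emph{Rounding.}
Apply (N1) to $\bar g$ in the network of $f$. We obtain a random integer flow $G$ with mean $\bar g$ and the same divergence. It agrees with $\bar g$ wherever $\bar g$ is an integer, so it satisfies (i) and (ii). Each $\load_G(z)$ is the floor or the ceiling of its mean. The function $t\mapsto(t-\kappa)_+$ is affine between consecutive integers. Hence the integer $\sum_z(\load_G(z)-\kappa)_+$ has mean less than $1/2$ by \eqref{excess}, and it vanishes with probability greater than $1/2$. By Markov's inequality,
$$G(B(0,2R))\le2(1+48bdw)V$$
with probability at least $1/2$. A realization with both properties satisfies (i)--(iv), with $C_0=2(1+48bdw)$.
\end{proof}

\subsection{Large deviations}

We now deduce the first assertion of Theorem~\ref{main} from Theorem~\ref{concat}.

\begin{proof}[Proof of \eqref{ldp} and of the convexity of $I$]
Let $v_1,v_2\in\R^d$ satisfy $u\cdot v_1>0$ and $u\cdot v_2>0$ for some $u$, normalized as in Theorem~\ref{concat}. Let $t\in(0,1]$ and $v=tv_1+(1-t)v_2$. We claim that
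\begin{equation}\label{key}
I^+(v)\le tI^-(v_1)+(1-t)I^+(v_2),
\end{equation}
where all references to $v_2$ are omitted if $t=1$.

Suppose that the right-hand side is a finite number $a$. Take $\delta\in(0,1)$ with $u\cdot v_j\ge2\delta$ for $j=1,2$. By the definitions of $I^\pm$, there are $m\ge m_0$ and $x_j\in B(mv_j,\delta m)$ such that
$$q(m,x_1)\ge e^{-m(I^-(v_1)+\delta)},\qquad q(m,x_2)\ge e^{-m(I^+(v_2)+\delta)}.$$
Indeed, the first inequality can be met for infinitely many $m$, and the second for all large $m$. Keep this $m$ fixed. For large $n$ let $k=\lfloor n/((1+\delta)m)\rfloor$. Apply Theorem~\ref{concat} with $\lfloor tk\rfloor$ of the $y_i$ equal to $x_1$ and the others equal to $x_2$. It gives $y$ with
$$|y-nv|\le(2+|v|)\delta n+O(1),\qquad q(n,y)\ge e^{-n(a+2\delta)-O(1)}$$
as $n\to\infty$. Hence $\liminf_n\frac1n\log H_n(v,(3+|v|)\delta)\ge-a-2\delta$. Letting $\delta\downarrow0$ proves \eqref{key}.

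With $t=1$, \eqref{key} shows that $I^+(v)=I^-(v)$ for $v\ne0$. Both vanish at $0$, because $q(n,0)=1$. By Section~\ref{loops}, \eqref{ldp} holds with $I=I^+=I^-$.

If the segment $[v_1,v_2]$ does not contain $0$, then a suitable $u$ exists, and \eqref{key} is the convexity inequality. If the segment contains $0$, then $v=t'v_1$ with $0\le t'\le t$, or $v=t'v_2$ with $0\le t'\le1-t$. The convexity inequality then follows from $I\ge0$, $I(0)=0$ and the bound $I(t'x)\le t'I(x)$ for $0<t'\le1$. This bound holds because $q(n,y)\ge q(\lfloor t'n\rfloor,y)$.
\end{proof}

\section{Case $d=1$ or $0\in\partial(\conv S)$}\label{remaining}

In the two remaining cases of Theorem~\ref{concat}, we concatenate walks that live in disjoint slabs, as in \cite{Ma,MS}. For $\theta\in\R^d$ and $y\in\Z^d$ with $\theta\cdot y>0$, let
$$q_\theta(n,y)=\prob{T_y\le n,\ \ 0\le\theta\cdot X_t<\theta\cdot y\text{ for all }t<T_y}\le q(n,y).$$
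This event depends only on the stacks in $\{z:0\le\theta\cdot z<\theta\cdot y\}$. Hence
\begin{equation}\label{bridge}
q_\theta(n+n',y+y')\ge q_\theta(n,y)\,q_\theta(n',y').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{concat} when $0\in\partial(\conv S)$]
There is $\theta\ne0$ with $\theta\cdot s\ge0$ for all $s\in S$. Since $S$ spans $\R^d$, some $s_*\in S$ has $\theta\cdot s_*>0$. The sequence $\theta\cdot X_t$ is nondecreasing. Given the walk up to time $T_y$, the first cookie at $y$ equals $s_*$ with probability at least $\nu_*$. Therefore
$$q_\theta(m+1,y+s_*)\ge\nu_*\,q(m,y)$$
whenever $q(m,y)>0$. The theorem follows from \eqref{bridge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{concat} when $d=1$ and $0$ is interior to $\conv S$]
By reflection we may assume that $u=1$. Intervals below are sets of integers. The role of Lemma~\ref{hole} is played by the next lemma, which is proved afterwards.

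\begin{lemma}\label{cut}
Let $f$ be an admissible integer flow with $\dv f=\delta_0-\delta_y$, and let $\rho$ be an integer with $0\le\rho<y$. Let $K\ge1$ be the amount that $f$ sends from $(-\infty,\rho]$ to $(\rho,\infty)$. Suppose that $a:=\rho-wK+1\ge0$. Then there is an admissible integer flow $g$ with $\dv g=\delta_a-\delta_y$ such that
$$g=0\text{ on }(-\infty,a),\qquad g=f\text{ on }(\rho,\infty),\qquad g([a,\rho])\le wK^2 .$$
\end{lemma}

Let $x\ge\delta m$ be an integer, let $r=\lceil m^{2/3}\rceil$, and suppose that $T_x\le m$. Stop the walk when it first enters $[x,\infty)$. Let $y\in[x,x+L)$ be its position at that time, and let $f$ be its flow. Each step crosses at most $L$ of the cuts between $\rho$ and $\rho+1$. So for some $\rho\in[r,2r)$ the number $K$ in Lemma~\ref{cut} is at most $Lm^{1/3}$. For large $m$ we have $\rho<x$ and $a\ge0$, and the lemma gives a flow $g$ supported in $[a,y)$.

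Choose $\rho$ by a fixed rule. The triple $(y,\rho,K)$ takes at most $2L^2m$ values, so one value has probability at least $q(m,x)/(2L^2m)$. Fix this value, and resample the stacks in $[a,\rho]$ independently. The new environment has law $\mathbb P$. If the old environment produces the chosen triple, then the new one carries $g$ with conditional probability at least $\nu_*^{wK}$. By Lemma~\ref{action}(c), the walk started at $a$ then stays in $[a,y)$ until it reaches $y$, and this takes at most $m+wK^2$ steps. With $\theta=1$ we conclude that
$$q_\theta\big(m+wL^2m^{2/3},\,y-a\big)\ge\frac{\nu_*^{wLm^{1/3}}}{2L^2m}\,q(m,x),\qquad|(y-a)-x|\le2r+L .$$
Apply this to $x=y_1,\dots,y_k$ and use \eqref{bridge}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cut}]
Let $f^-=f1_{(-\infty,\rho]}$ and
$$\beta=\dv f^--\delta_0+\delta_a .$$
On $(-\infty,\rho]$, the function $\beta-\delta_a$ is the inflow of $f$ from $(\rho,\infty)$, which totals $K-1$. On $(\rho,\infty)$ it is minus the inflow from $(-\infty,\rho]$, which totals $K$. So $\beta$ sums to zero, its positive part sums to $K$, and $\beta-\delta_a$ is supported in $(\rho-L,\rho+L]$.

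In the network of $f$, keep the sites of $[a,\rho+L]$ and the vertices $z'$ with $z\in[a,\rho]$. Keep the arcs among these vertices that start at $z$ or $z'$ with $z\in[a,\rho]$. Give each arc $z\to z'$ capacity $\kappa$, and give the other arcs infinite capacity. It is enough to verify the hypothesis of (N2) for $\beta$. Indeed, after directed cycles are removed, the resulting function is a sum of $K$ self-avoiding paths. It therefore defines an admissible flow of mass at most $wK^2$. Adding $f1_{(\rho,\infty)}$ to it gives $g$.

Consider a vertex set whose outgoing capacity is finite, and let $U$ be the set of sites in it. Put
$$\partial U=\{z\in U\cap[a,\rho]:\ z+s\in[a,\infty)\setminus U\text{ for some }s\in S\}.$$
For such $z$ and $s$, finiteness of the capacity forces $s\notin F_z$, and it forces the arc $z\to z'$ to leave the vertex set. So it suffices to prove that
\begin{equation}\label{gale}
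\beta(U)\le\kappa\,\#\partial U .
\end{equation}

This is clear if $\#\partial U\ge K$. Otherwise, divide $[a,\rho]$ into $K$ blocks of $w$ sites. One block is disjoint from $\partial U$. Inside it choose an interval $Z=(t-2L,t]$ with at least $b$ sites of the block on each side. Any two sites of $Z$ are joined by a path within the block, and such a path cannot leave $U$. Hence $Z\subset U$ or $Z\cap U=\emptyset$. Define
$$U'=\begin{cases}U\cup(-\infty,t]&\text{if }Z\subset U,\\ U\setminus(-\infty,t]&\text{if }Z\cap U=\emptyset.\end{cases}$$
The sets $U$ and $U'$ agree on $(t-2L,\infty)$, which contains the support of $\beta-\delta_a$. A step of $f^-$ that leaves $U'$ starts at a site $z>t-L$ and ends to the right of $t-2L$. So $z\in\partial U$, and the step is not free. Since $\load_f\le\kappa$, we obtain
\begin{equation}\label{compare}
\beta(U)-1_U(a)+1_{U'}(0)=\sum_{z\in U'}\dv f^-(z)\le\kappa\,\#\big(\partial U\cap(t-L,\infty)\big).
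\end{equation}
If $Z\subset U$, then $0\in U'$, and \eqref{gale} follows. It also follows if $a\notin U$. In the remaining case $a\in U$ and $Z\cap U=\emptyset$. Take a positive step $s\in S$. The progression $a,a+s,a+2s,\dots$ enters $Z$, so one of its terms $z\le t-2L$ belongs to $\partial U$. This point is not counted in \eqref{compare}. As $\kappa\ge1$, \eqref{gale} follows again.
\end{proof}

\section{Properties of the rate function}\label{rate}

We return to an arbitrary finite set $S$, for which \eqref{ldp} and the convexity of $I$ are now proved. The following theorem completes the proof of Theorem~\ref{main}. Write $\lambda_*(\ell)=\max_{s\in S}\ell\cdot s$.

\begin{theorem}\label{properties}
\begin{enumerate}
\item[(a)] The function $I$ is infinite outside $\conv S$. On $\conv S$ it is continuous and at most $\log(1/\nu_*)$.
\item[(b)] If $0\in\conv S$, then $I(0)=0$, and there is $c>0$ with $I(v)\ge c|v|$ for all $v$.
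\item[(c)] The limit \eqref{halfspace} exists for all $\ell$ and $\lambda$. If $\lambda\ne\lambda_*(\ell)$, then
$$\phi(\ell,\lambda)=-\inf\{I(v):\ell\cdot v\ge\lambda\}.$$
The function $\phi$ is jointly continuous on $\{(\ell,\lambda):\lambda<\lambda_*(\ell)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first claim holds because $X_n/n\in\conv S$. For $s\in S$ we have $\prob{X_n=ns}\ge\nu_*^n$, so $I(s)\le\log(1/\nu_*)$. Convexity extends this bound to $\conv S$. A finite, convex, lower semicontinuous function on a polytope is continuous \cite[Theorem 10.2]{Ro}.

(b) The equality $I(0)=0$ follows from \eqref{stop} with $y=0$. For $0\le r<|v|$, the lower bound in \eqref{ldp} and Lemma~\ref{trap} give
$$-I(v)\le\liminf_{n\to\infty}\frac1n\log\prob{|X_n|>rn}\le-cr .$$

(c) If $\lambda>\lambda_*(\ell)$, both sides equal $-\infty$. Let $\lambda<\lambda_*(\ell)$, and choose $s\in S$ with $\ell\cdot s>\lambda$. If $\ell\cdot v\ge\lambda$, then the points $(1-t)v+ts$, $0<t\le1$, lie in the open half-space $\{x:\ell\cdot x>\lambda\}$. By convexity and (a), the infima of $I$ over the open and the closed half-space agree. So \eqref{ldp} gives the limit and the formula. As a function of $(\ell,\lambda)$, the infimum over the open half-space is upper semicontinuous. The infimum over the closed half-space is lower semicontinuous, because $I$ is lower semicontinuous and $\conv S$ is compact. This proves the continuity of $\phi$.

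Finally, let $\lambda=\lambda_*(\ell)$ and $S_\ell=\{s\in S:\ell\cdot s=\lambda\}$. The event in \eqref{halfspace} says that the first $n$ steps belong to $S_\ell$. If $0\in\conv S_\ell$, then with positive probability the origin lies in a trap whose steps belong to $S_\ell$, and the limit is $0$. Otherwise every path with steps in $S_\ell$ is self-avoiding, and the event has probability $\prob{\omega(0,0)\in S_\ell}^n$. The limit exists in both cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} I. Benjamini and D. B. Wilson, Excited random walk, \emph{Electron. Commun. Probab.} 8 (2003), 86--92.

\bibitem{BL} B. Bond and L. Levine, Abelian networks I. Foundations and examples, \emph{SIAM J. Discrete Math.} 30 (2016), 856--874.

\bibitem{DG} E. De Giorgi, Sulla convergenza di alcune successioni d'integrali del tipo dell'area, \emph{Rend. Mat.} (6) 8 (1975), 277--294.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

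\bibitem{DF} P. Diaconis and W. Fulton, A growth model, a game, an algebra, Lagrange inversion, and characteristic classes, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991), 95--119.

\bibitem{FLP} A. Fey, L. Levine and Y. Peres, Growth rates and explosions in sandpiles, \emph{J. Stat. Phys.} 138 (2010), 143--159.

\bibitem{Ga} D. Gale, A theorem on flows in networks, \emph{Pacific J. Math.} 7 (1957), 1073--1082.

\bibitem{HK} A. J. Hoffman and J. B. Kruskal, Integral boundary points of convex polyhedra, in \emph{Linear Inequalities and Related Systems}, Princeton Univ. Press, 1956, 223--246.

\bibitem{KZ} E. Kosygina and M. P. W. Zerner, Excited random walks: results, methods, open problems, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 105--157.

\bibitem{Ma} I. Matic, Large deviations for processes in random environments with jumps, \emph{Electron. J. Probab.} 16 (2011), no. 87, 2406--2438.

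\bibitem{MS} I. Matic and D. Sivakoff, Excited deterministic walk in a random environment, \emph{Electron. J. Probab.} 20 (2015), no. 44, 1--19. We cite statements and questions from the preprint \emph{Deterministic walk in an excited random environment}, arXiv:1410.4846 (October 2014).

\bibitem{Pe} J. Peterson, Large deviations and slowdown asymptotics for one-dimensional excited random walks, \emph{Electron. J. Probab.} 17 (2012), no. 48.

\bibitem{RA} F. Rassoul-Agha, Large deviations for random walks in a mixing random environment and other (non-Markov) random walks, \emph{Comm. Pure Appl. Math.} 57 (2004), 1178--1196.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton Univ. Press, 1970.

\bibitem{Sc} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Va} S. R. S. Varadhan, Large deviations for random walks in a random environment, \emph{Comm. Pure Appl. Math.} 56 (2003), 1222--1245.

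\end{thebibliography}

\end{document}
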